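\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\ch}[1]{\langle #1\rangle}
\DeclareMathOperator{\id}{Id}

\title{A Short Proof of the Discrete Hurewicz Theorem for Metric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Discrete homotopy theory, discrete homology, Hurewicz theorem}
\subjclass[2020]{Primary: 55N35, 51F99, Secondary: 05C25}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Barcelo, Capraro and White that the first discrete homology group of a metric space is the abelianization of its discrete fundamental group. Discrete homotopy of paths is generated by two local moves, and these moves are also the defining relations of the group of $1$-chains modulo boundaries. The inverse of the Hurewicz map can therefore be written down directly. As a supplement, we construct the inverse in higher dimensions, which gives an elementary proof of a theorem of Carranza and Kapulkin.
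\end{abstract}

\maketitle

\section{Introduction}

Discrete homotopy theory studies a graph through maps from integer grids into it \cite{BKLW,BBLL}. Barcelo, Capraro and White \cite{BCW} carried it over to metric spaces at a scale $r>0$, and introduced homology groups $DH_{n,r}$ to accompany the homotopy groups $A_{n,r}$. The result of their paper that ties the two theories together is the following \cite[Theorem 4.1]{BCW}.

\begin{theorem}[Theorem \ref{th:one}]\label{th:intro1}
For every metric space $X$ that is connected at scale $r$, the groups $A_{1,r}(X)^{\ab}$ and $DH_{1,r}(X)$ are isomorphic.
\end{theorem}

The original proof lifts cycles to loops, and then determines the kernel of the Hurewicz map by turning a bounding $2$-chain into a product of contractible loops and counting exponents. M\'emoli and Zhou \cite{MZ} adapt that proof to a related theory, and there are counterparts for digraphs \cite{GLMY} and digital images \cite{JA}. Kishimoto and Tong \cite{KT} obtain the theorem by comparing discrete homotopy groups with the homotopy groups of a geometric realization. One may also try the classical Hurewicz theorem on the $2$-complex of \cite[Proposition 5.12]{BKLW}. It then remains to identify the first homology of that complex with $DH_{1,r}$, which in \cite{EK} is deduced from Theorem \ref{th:intro1} itself.

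How much of this work does the theorem need? We show that one lemma about paths is enough: \emph{homotopy and homology impose the same two relations}. After that lemma, the Hurewicz map and its inverse are both defined by checking those relations, and each composite takes one line to compute. There is no lifting of cycles, no analysis of a bounding chain, and no auxiliary space. The proof quotes no result, not even that $A_{1,r}$ is a group.

Both ingredients have precedents. Local descriptions of discrete homotopy go back to \cite[Proposition 5.12]{BKLW} and \cite[\S4]{GLMY}, and the groupoid of paths is studied in \cite{KM}. Closing up a path by chosen paths to the base point is also used in \cite{BCW}, and using this to define an inverse map is a textbook device for topological spaces \cite[\S IV.3]{Br}. The simplification lies in combining the two through a common presentation.

An explicit inverse also exists in higher dimensions.

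\begin{theorem}[Theorem \ref{th:higher}]
If $X$ is connected at scale $r$, $n\geq2$, and $A_{k,r}(X)=0$ for $1\leq k<n$, then $A_{n,r}(X)\simeq DH_{n,r}(X)$.
\end{theorem}

This was left open in \cite{BCW}. After partial results of Lutz \cite{Lu}, it was proved for graphs by Carranza and Kapulkin \cite{CK} using cubical Kan complexes, and again in \cite{KT}. Our proof works directly with grids and needs only the group structure of $A_{n,r}$.

Section \ref{se:def} fixes the definitions. Section \ref{se:one} contains the whole proof of Theorem \ref{th:intro1}. Section \ref{se:higher}, on which that proof does not depend, treats higher dimensions. Section \ref{se:end} collects some questions.

\section{Discrete homotopy and discrete homology at scale $r$}\label{se:def}

We begin with the definitions of \cite{BCW}. Fix a metric space $(X,d)$, a point $p\in X$ and a scale $r>0$.

A \emph{path} is a finite nonempty sequence $x_0x_1\ldots x_m$ of points with $d(x_{i-1},x_i)\leq r$ for all $i$. The space is \emph{connected at scale $r$} if any two points are joined by a path. We write $\bar\gamma$ for the reverse of a path $\gamma$. If $\gamma$ ends where $\gamma'$ starts, then $\gamma\gamma'$ is their concatenation, with the common point written once.

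\begin{definition}\label{def:homotopy}
Two paths $x_0\ldots x_m$ and $y_0\ldots y_m$ with $x_0=y_0$ and $x_m=y_m$ are \emph{close} if $d(x_i,y_i)\leq r$ for all $i$. \emph{Homotopy} is the equivalence relation generated by closeness and by repeating the last point of a path. The \emph{discrete fundamental group} $A_{1,r}(X,p)$ consists of the homotopy classes of paths from $p$ to $p$, under concatenation.
\end{definition}

A homotopy matrix in the sense of \cite{BCW} is just a list of loops, each close to the next. In \cite{BCW} the common point of a concatenation is written twice, which makes no difference by Lemma \ref{lem:moves}.

Give $Q_n=\{0,1\}^n$ the Hamming distance. A \emph{singular $n$-cube} is an $r$-Lipschitz map $\sigma:Q_n\to X$; equivalently, it sends adjacent vertices to points at distance at most $r$. Its faces $\partial_i^-\sigma$ and $\partial_i^+\sigma$ are obtained by setting the $i$-th coordinate to $0$ and to $1$. It is \emph{degenerate} if it does not depend on some coordinate.

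\begin{definition}
Let $C_n$ be the free abelian group on the singular $n$-cubes, modulo the degenerate ones, and put
\[
\partial\sigma=\sum_{i=1}^n(-1)^i(\partial_i^-\sigma-\partial_i^+\sigma).
\]
The \emph{discrete homology group} $DH_{n,r}(X)$ is the $n$-th homology group of $(C_*,\partial)$.
\end{definition}

Let us read this off in dimension one. A singular $1$-cube is a path $xy$. A singular $2$-cube $\sigma$ is a pair of paths $abc$ and $ab'c$, where $a,b,b',c$ are its values at $(0,0),(1,0),(0,1),(1,1)$, and $\partial\sigma=ab+bc-ab'-b'c$. Hence $K:=C_1/\partial C_2$ is the abelian group with one generator $[x,y]$ for each path $xy$, and with defining relations
\begin{equation}\label{eq:relations}
[x,x]=0,\qquad\qquad [a,b]+[b,c]=[a,b']+[b',c].
\end{equation}
The group $DH_{1,r}(X)$ is the kernel of the map $\partial:K\to C_0$ given by $\partial[x,y]=y-x$.

\section{The Hurewicz theorem in dimension one}\label{se:one}

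In this section we prove Theorem \ref{th:intro1}, by showing that the relations \eqref{eq:relations} also describe homotopy.

\begin{lemma}\label{lem:moves}
Two paths are homotopic if and only if they are joined by a sequence of paths, each obtained from the previous one by one of the following replacements of consecutive entries:
\[
\mathrm{(M1)}\quad xx\leftrightarrow x,\qquad\qquad \mathrm{(M2)}\quad abc\leftrightarrow ab'c.
\]
\end{lemma}

\begin{proof}
The path $x_0\ldots x_ix_i\ldots x_m$ is close to $x_0\ldots x_mx_m$, so (M1) is a homotopy. The path $\ldots abcc\ldots$ is close to $\ldots aab'c\ldots$, so (M2) is a homotopy too.

Conversely, repeating the last point is a case of (M1). If $x_0\ldots x_m$ and $y_0\ldots y_m$ are close, consider the paths
\[
s_i=x_0\ldots x_i\,y_i\ldots y_m\qquad(0\leq i\leq m).
\]
The move $x_iy_iy_{i+1}\leftrightarrow x_ix_{i+1}y_{i+1}$ takes $s_i$ to $s_{i+1}$, and (M1) takes $s_0$ and $s_m$ to the two given paths.
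\end{proof}

The moves are local, so homotopy respects concatenation. Also $xyx\leftrightarrow xxx\leftrightarrow xx\leftrightarrow x$, so by induction $\gamma\bar\gamma$ is homotopic to a one-point path. In particular, $A:=A_{1,r}(X,p)$ is a group. We write its abelianization $A^{\ab}$ additively.

\begin{theorem}\label{th:one}
If $X$ is connected at scale $r$, then sending a loop to the sum of its steps induces an isomorphism $\phi:A^{\ab}\to DH_{1,r}(X)$.
\end{theorem}

\begin{proof}
\textbf{Step 1. The map $\phi$.}
For a path $\gamma=x_0\ldots x_m$, put $\ch\gamma=\sum_{i=1}^m[x_{i-1},x_i]\in K$. This is additive under concatenation. By \eqref{eq:relations} it is unchanged by the two moves, hence by homotopy; in particular $\ch{\bar\gamma}=-\ch\gamma$. Since $\partial\ch\gamma=x_m-x_0$, we obtain a homomorphism $\phi:A^{\ab}\to\ker\partial=DH_{1,r}(X)$.

\smallskip
\textbf{Step 2. The map $\psi$.}
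Choose a path $\beta_x$ from $p$ to each point $x$, with $\beta_p$ the one-point path. For a path $\gamma$ from $x$ to $y$, let $g(\gamma)\in A^{\ab}$ be the class of $\beta_x\gamma\bar\beta_y$. Then $g$ is homotopy invariant, and it is additive because $\bar\beta_y\beta_y$ cancels. Thus
\[
g(xx)=0,\qquad g(ab)+g(bc)=g(abc)=g(ab'c)=g(ab')+g(b'c).
\]
These are the relations \eqref{eq:relations}. So $\psi[x,y]=g(xy)$ defines a homomorphism $\psi:K\to A^{\ab}$, and $\psi\ch\gamma=g(\gamma)$ for every path $\gamma$.

\smallskip
\textbf{Step 3. The maps are inverse.}
If $\gamma$ is a loop at $p$, then $g(\gamma)$ is the class of $\gamma$, so $\psi\phi=\id$. Define $\lambda:C_0\to K$ by $\lambda(x)=\ch{\beta_x}$. Then
\[
\phi\psi[x,y]=\ch{\beta_x}+[x,y]-\ch{\beta_y}=[x,y]-\lambda\partial[x,y].
\]
Hence $\phi\psi=\id-\lambda\partial$ on $K$, and this is the identity on $\ker\partial=DH_{1,r}(X)$.
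\end{proof}

\section{The Hurewicz theorem in higher dimensions}\label{se:higher}

We now construct $\psi$ for $n\geq2$. The plan is Eilenberg's classical one of deforming singular cells to the base point \cite{Ei}, \cite[Chapter 7]{Sp}. As in \cite{CK}, we work with eventually constant maps on $\Z^k$. The two lemmas that the plan requires both come from a single collar construction, which is akin to the distance formulas used to fill open boxes in \cite{CK}.

Give $\Z^k$ the $\ell^1$-metric, and let $\pi_N$ be the nearest point projection onto the box $[-N,N]^k$, for $N\geq1$. A \emph{$k$-grid} is an $r$-Lipschitz map $f:\Z^k\to X$ with $f=f\pi_N$ for some $N$. Its faces $\partial_i^\pm f$ are obtained by setting the $i$-th coordinate to $\pm N$. We regard a singular cube as a grid by projecting $\Z^k$ onto $Q_k$.

A \emph{homotopy} of $k$-grids is a $(k+1)$-grid $H(v,t)$ that does not depend on $t$ for $t\leq0$. It \emph{starts} at $\partial_{k+1}^-H$ and \emph{ends} at $\partial_{k+1}^+H$, and its other faces are its \emph{sides}. A \emph{spheroid} is a grid all of whose faces are constant at $p$; that is, it equals $p$ outside a finite set.

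\begin{definition}
The set $A_{k,r}(X,p)$ consists of the $k$-dimensional spheroids, modulo homotopies whose sides are constant at $p$. The product of $[f]$ and $[g]$ is obtained by translating $g$ far along the first axis and superimposing it on $f$.
\end{definition}

This is the usual $k$-th discrete homotopy group of the graph joining points of $X$ at distance at most $r$. It is a group for $k\geq1$, and it is abelian for $k\geq2$ \cite{BKLW,BBLL}. From now on $n\geq2$. We use three elementary facts about $n$-dimensional spheroids.

\begin{enumerate}
\item[(a)] \emph{Translating $f$, or repeating a slice $v_i=a$, does not change $[f]$.} A unit translation or a single repetition moves each value by at most $r$.
\item[(b)] \emph{If $f=p$ on a hyperplane $v_i=a$, then $[f]$ is the sum of the classes of its two halves, each extended by $p$.} Indeed, the half $v_i\geq a$ can be slid along the first axis one unit at a time.
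\item[(c)] \emph{Reflecting a coordinate changes $[f]$ to $-[f]$.} If $f=f\pi_N$, then the spheroids $f(\ldots,\min(t,N-|v_i|),\ldots)$, for $-N\leq t\leq N$, join the constant map to $f$ placed beside its reflection.
\end{enumerate}

For a $k$-grid $f$, let $Sf\in C_k$ be the sum of its restrictions to the unit cubes $w+Q_k$, $w\in\Z^k$. All but finitely many of these are degenerate. We have $S\sigma=\sigma$ for a singular cube, and $Sf=0$ if $f$ does not depend on some coordinate. Interior faces cancel, so
\begin{equation}\label{eq:S}
\partial Sf=\sum_{i=1}^k(-1)^i(S\partial_i^-f-S\partial_i^+f).
\end{equation}
Applying \eqref{eq:S} to spheroids and to homotopies between them shows that $\phi[f]=[Sf]$ is a well-defined homomorphism $A_{n,r}(X,p)\to DH_{n,r}(X)$.

Here is the collar construction. Let $\delta_N(v)$ be the $\ell^1$-distance from $v$ to $[-N,N]^k$. Then
\begin{equation}\label{eq:collar}
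\text{a unit step of $v$ changes exactly one of $\pi_N(v)$ and $\delta_N(v)$, by one unit.}
\end{equation}

\begin{lemma}[Homotopy extension]\label{lem:ext}
Let $f$ be a $k$-grid. Suppose that a homotopy starting at each face of $f$ is given, and that these homotopies agree on their common sides. Then they are the sides of a homotopy starting at $f$.
\end{lemma}

\begin{proof}
Choose $N$ so that all the given grids are unchanged by $\pi_N$. Together they define a map $G$ on the bottom $[-N,N]^k\times\{0\}$ and the $2k$ walls of $[-N,N]^k\times\Z_{\geq0}$. For $t\geq0$ put
\[
H(v,t)=G\bigl(\pi_N(v),\,\min(t,\delta_N(v))\bigr).
\]
This is defined, since $\pi_N(v)$ lies on the boundary of the box whenever $\delta_N(v)>0$. By \eqref{eq:collar}, adjacent points $(v,t)$ give equal or adjacent arguments of $G$, lying both in the bottom or both in one wall. So $H$ is $r$-Lipschitz, and $H(v,0)=f(v)$. The map $G$ does not depend on $t$ for $t\geq N$, so $H(v,t)=G(\pi_N(v),t)$ as soon as some $|v_i|\geq2N$. It follows that $H=H\pi_{2N}$ and that $H$ has the given sides.
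\end{proof}

\begin{lemma}[Homotopy addition]\label{lem:add}
If all faces of an $(n+1)$-grid $F$ are spheroids, then $\sum_{i=1}^{n+1}(-1)^i([\partial_i^-F]-[\partial_i^+F])=0$.
\end{lemma}

\begin{proof}
Let $F=F\pi_N$. Then $F=p$ at every point having two coordinates of absolute value at least $N$. By \eqref{eq:collar}, the maps
\[
g_t(v)=F\bigl(\pi_N(v),\,t+\delta_N(v)\bigr)\qquad(v\in\Z^n,\ -N\leq t\leq N)
\]
form a homotopy of spheroids from $g_{-N}$ to $g_N=\partial_{n+1}^+F$.

The map $g_{-N}$ equals $p$ on the hyperplanes $v_i=\pm N$, which cut $\Z^n$ into $3^n$ regions. The central region carries $\partial_{n+1}^-F$. Let $c_i$ be the map of $\Z^n$ that moves the $i$-th coordinate to the last place. The region where only $v_i$ is outside $[-N,N]$ carries a translate of $(\partial_i^+F)c_i$ if $v_i>N$, and a reflected translate of $(\partial_i^-F)c_i$ if $v_i<-N$. The remaining regions are constant at $p$. By (a)--(c),
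\begin{equation}\label{eq:add}
[\partial_{n+1}^+F]-[\partial_{n+1}^-F]=\sum_{i=1}^n\bigl([(\partial_i^+F)c_i]-[(\partial_i^-F)c_i]\bigr).
\end{equation}

Now take any spheroid $f$ and any $i<n$, and apply \eqref{eq:add} to the grid
\[
f(v_1,\ldots,\max(v_i,v_{i+1}),\ldots,v_{n+1}),
\]
a connection in the sense of \cite{BH}. Its faces $\partial_i^-$ and $\partial_{i+1}^-$ equal $f$ and the others are constant at $p$, so $[fc_i]+[fc_{i+1}]=0$. As $c_n=\id$, we get $[fc_i]=(-1)^{n-i}[f]$. Substituting this in \eqref{eq:add} proves the lemma.
\end{proof}

\begin{theorem}\label{th:higher}
Let $X$ be connected at scale $r$, let $n\geq2$, and suppose that $A_{k,r}(X,p)=0$ for $1\leq k<n$. Then $\phi:A_{n,r}(X,p)\to DH_{n,r}(X)$ is an isomorphism.
\end{theorem}

\begin{proof}
\textbf{Step 1. Deforming the cubes.}
For each singular $k$-cube $\sigma$ with $k\leq n+1$, we choose a homotopy $H_\sigma$ from $\sigma$ to a grid $\sigma'$ so that:
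\begin{enumerate}
\item[(i)] the sides of $H_\sigma$ are the homotopies $H_{\partial_i^\pm\sigma}$;
\item[(ii)] $\sigma'$ is constant at $p$ if $k<n$;
\item[(iii)] if $\sigma$ does not depend on a coordinate, then neither does $H_\sigma$.
\end{enumerate}
For $k=0$ take a path to $p$, constant if $\sigma=p$. Now proceed by induction on $k$. If $\sigma$ does not depend on the $i$-th coordinate, insert a dummy $i$-th coordinate in $H_{\partial_i^-\sigma}$. By (i) and (iii) in lower dimensions, the result is independent of the choice of $i$ and satisfies (i)--(iii). If $\sigma$ is not degenerate, apply Lemma \ref{lem:ext} to the homotopies of its faces. When $k<n$, the resulting homotopy ends at a spheroid, which is contractible by hypothesis. Wait until the homotopy is stationary and then append a contraction; this does not change the sides. Note that cubes constant at $p$ receive constant homotopies.

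\smallskip
\textbf{Step 2. The map $\psi$.}
For an $n$-cube $\sigma$, the grid $\sigma'$ is a spheroid by (i) and (ii). Put $\psi(\sigma)=[\sigma']$. If $\sigma$ is degenerate, then this spheroid is constant by (iii). For an $(n+1)$-cube $\tau$, Lemma \ref{lem:add} applied to $\tau'$ gives $\psi(\partial\tau)=0$. So $\psi$ is a homomorphism $C_n/\partial C_{n+1}\to A_{n,r}(X,p)$.

\smallskip
\textbf{Step 3. $\phi\psi=\id$ on $DH_{n,r}(X)$.}
By (iii), the formula $P\sigma=SH_\sigma$ defines homomorphisms $C_k\to C_{k+1}$ for $k\leq n$. For an $n$-cube $\sigma$, equation \eqref{eq:S} and (i) give
\[
\partial P\sigma=P\partial\sigma+(-1)^{n+1}(\sigma-S\sigma').
\]
Thus a cycle $z=\sum m_\sigma\sigma$ is homologous to $\sum m_\sigma S\sigma'$, which represents $\phi\psi(z)$.

\smallskip
\textbf{Step 4. $\psi\phi=\id$.}
Let $f$ be a spheroid, and let $\sigma_w$ be its restriction to $w+Q_n$. All but finitely many $\sigma_w$ are constant at $p$, so there is an $L$ with $H_{\sigma_w}=H_{\sigma_w}\pi_L$ for all $w$. Put
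\[
H(2Lw+u,t)=H_{\sigma_w}(u,t)\qquad(w\in\Z^n,\ u\in[-L,L]^n).
\]
By (i), these formulas agree where the boxes meet, so $H$ is a homotopy of spheroids. It starts at $f(\lceil v_1/2L\rceil,\ldots,\lceil v_n/2L\rceil)$, whose class is $[f]$ by (a). It ends at an array of the spheroids $\sigma_w'$, separated by hyperplanes on which the value is $p$. By (a) and (b),
\[
[f]=\sum_w[\sigma_w']=\psi(Sf)=\psi\phi[f].\qedhere
\]
\end{proof}

\section{Conclusions and open problems}\label{se:end}

In dimension one, the discrete Hurewicz theorem reflects the fact that paths and chains are subject to the same two relations. In higher dimensions, the inverse map is built from the collar \eqref{eq:collar}. Both proofs use only that the relation $d(x,y)\leq r$ is reflexive and symmetric, so they apply to all graphs, finite or not. We close with two questions.

\begin{enumerate}
\item Wille \cite{Wi} derives a relative discrete Hurewicz theorem from the classical one. Can its inverse map also be constructed directly with collars?
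\item Section \ref{se:higher} uses reflections of $\Z^n$, which are not available for directed graphs. Does a variant of the argument give the directed Hurewicz theorem of \cite{KT}?
\end{enumerate}

\end{document}
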